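\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\NN}{\mathsf{N}}

\begin{document}

\title{Cutoff for discrete Dyson processes and for the Laguerre process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove cutoff in total variation for the discrete Dyson processes of Charlier, Meixner and Krawtchouk type at every inverse temperature.
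This answers, for these families, a question of Boursier, Chafa\"i and Labb\'e.
From any starting point, the distance to equilibrium falls from $1-\ep$ to $\ep$ within time $10\log(1/\ep)$, whatever the number of particles and the parameters.
A similar bound holds for a class of discrete log-gases with non-classical weights.
The proof rests on a positive semigroup on the edges of the Young lattice, which replaces the convexity of the logarithmic interaction, and on a factorisation of the transition kernels.
When the initial mass is away from its equilibrium value, we also find the cutoff time and a Gaussian profile.
The results extend to the Laguerre diffusion, whose cutoff time at general inverse temperature was known only within a factor of two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Cutoff for Dyson diffusions}
A family of Markov processes has a cutoff if the distance to equilibrium falls from nearly one to nearly zero in a period much shorter than the wait before it.
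To be precise, for a semigroup $\{P_t\}_{t\ge0}$ with invariant distribution $\pi$, put
\begin{align*}
d_x(t)=\|P_t(x,\cdot)-\pi\|_{\mathrm{TV}},\qquad t_x(\ep)=\inf\{t\ge0\,;\,d_x(t)\le\ep\}.
\end{align*}
Cutoff means that $t_x(1-\ep)/t_x(\ep)\to1$ along the family for every $\ep\in(0,1/2)$.
The difference $t_x(\ep)-t_x(1-\ep)$ is called the window.
The phenomenon was first studied for card shuffling; see Aldous and Diaconis \cite{AlD86}.

In random matrix theory, Boursier, Chafa\"i and Labb\'e \cite{BCL23} proved cutoff for the Dyson Ornstein--Uhlenbeck process.
Salez \cite{Sal25} bounded the window of every non-negatively curved diffusion, and Chan-Ashing \cite{Cha25,Cha26} treated the Laguerre and Jacobi processes.
For these particle systems, the arguments use the convexity of the logarithmic interaction.

We recall the Laguerre case.
For $\theta\ge1/2$ and $\gamma>0$, the Laguerre process on $\{x_1\ge\dots\ge x_N\ge0\}$ solves
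\begin{align}\label{e:lag}
dX^i_t=\sqrt{2X^i_t}\,dB^i_t+\Big(\gamma-X^i_t+\sum_{j\ne i}\frac{2\theta X^i_t}{X^i_t-X^j_t}\Big)dt .
\end{align}
Its mass $|x|=\sum_ix_i$ has equilibrium mean $m=N(\gamma+\theta(N-1))$.
For $\gamma>1$ and, say, $|x|\le m/2$, \cite[Theorem 1.2]{Cha25} places the cutoff time between $\frac12\log m$ and $\log m$.
A single value is given in \cite[Theorem 1.1]{Cha25} for the real matrix case.

\subsection{Discrete Dyson processes}
Among the open directions in \cite[Section 2]{BCL23} is cutoff for discrete Dyson processes, that is, for dynamics of the discrete Coulomb gases attached to discrete orthogonal polynomials.
The aim of this paper is to answer this question.
The closest result we know is that of Ben-Hamou and Tarrago \cite{BeT25} on non-intersecting walks on a circle, which have inverse temperature $2$ and no confining potential.

Let $\theta>0$.
A partition $\la$ with at most $N$ rows encodes particles at $\ell_i=\la_i+\theta(N-i)$.
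Let $I=[0,\infty)$, or $I=[0,M+\theta(N-1)]$ for an integer $M\ge1$, and let $E$ be the set of $\la$ with $\ell_1\in I$.
Take $b_\pm:I\to[0,\infty)$ such that $b_-$ vanishes exactly at $0$ and $b_+$ vanishes exactly at the right endpoint, if there is one.
The \emph{discrete Dyson process} on $E$ jumps from $\la$ to $\la\pm e_i$ at rate
\begin{align}\label{e:rates}
q_i^\pm(\la)=b_\pm(\ell_i)A_i^\pm(\la),\qquad A_i^\pm(\la)=\prod_{j\ne i}\Big(1\pm\frac{\theta}{\ell_i-\ell_j}\Big).
\end{align}
This rate is positive if $\la\pm e_i\in E$ and zero otherwise.
We denote the generator by $L$.
Detailed balance holds for the discrete $\beta$-ensemble of \cite{BGG17} with $\beta=2\theta$,
\begin{align}\label{e:pi}
\pi(\la)\propto\prod_{i<j}\frac{\Gamma(\ell_i-\ell_j+1)\Gamma(\ell_i-\ell_j+\theta)}{\Gamma(\ell_i-\ell_j)\Gamma(\ell_i-\ell_j+1-\theta)}\prod_iw(\ell_i),
\qquad\frac{w(y+1)}{w(y)}=\frac{b_+(y)}{b_-(y+1)} .
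\end{align}
Dynamics of this form appear in \cite{BoO06,GoS15,KaS26}.
Our general hypothesis is
\begin{align}\tag{C}
b_\pm\text{ are concave and }C^1,\qquad \sup_Ib_+'\le c_+<c_-\le\inf_Ib_-'
\end{align}
for some constants $c_\pm$.
We then set
\begin{align}\label{e:tau}
a=c_--c_+,\qquad\rho=\max\{1,|c_++c_-|/a\},\qquad\tau=\rho/a .
\end{align}

The main examples have parameters $\gamma>0$, $\sigma>-1$ and
\begin{align}\label{e:aff}
b_+(y)=\gamma+\sigma y,\qquad b_-(y)=(1+\sigma)y .
\end{align}
They are the Meixner process for $\sigma>0$, the Charlier process for $\sigma=0$, and the Krawtchouk process for $\sigma<0$, where $\gamma=|\sigma|(M+\theta(N-1))$.
For $\theta=1$ they are non-colliding birth and death chains, and $\pi$ is the orthogonal polynomial ensemble of the same name \cite{Joh01}.
Under $\pi$, the mass $|\la|=\sum_i\la_i$ has mean and variance
\begin{align}\label{e:mv}
m=N(\gamma+\sigma\theta(N-1)),\qquad v=(1+\sigma)m .
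\end{align}
By a \emph{classical process} we mean one of these three, with $\theta>0$, or the Laguerre process, with $\theta\ge1/2$.
For the latter we use the convention $\sigma=1$ and $v=m$.

\subsection{The case of one particle}
We explain the strategy for $N=1$.
With $\nabla f(y)=f(y+1)-f(y)$, one has $\nabla L=\G\nabla$, where
\begin{align*}
\G h(y)=b_+(y+1)h(y+1)+b_-(y)h(y-1)-\big(b_+(y)+b_-(y+1)\big)h(y);
\end{align*}
see Chafa\"i and Joulin \cite{ChJ13}.
The semigroup $e^{t\G}$ is positive and $\G1\le-a$, so gradients decay exponentially.
A comparison of $e^{t\G}$ with $P_t$ turns this decay into a Poincar\'e inequality for $P_t(x,\cdot)$.
Such an inequality controls the window, by a principle due to Salez \cite{Sal25} and Pedrotti and Salez \cite{PeS26}.

For \eqref{e:aff}, the resulting constant grows with $\sigma$.
The remedy is the factorisation $P_t=KK^*$, where $K$ is a binomial thinning and $K^*$ is its adjoint.
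Thinning intertwines the chain with one having a smaller $\sigma$, so their distances to equilibrium agree up to a time shift.
This is an interweaving relation in the sense of Miclo and Patie \cite{MiP21}.
The factorisation also expresses the $L^2$ norm of the density as a sum of positive terms, from which the cutoff time can be read.

\subsection{Main results}
We carry out both steps for $N$ particles with no loss in $N$.

\begin{theorem}\label{t:1}
Let $0<\ep\le1/2$, and let $x$ be any starting point.
\begin{enumerate}
\item[(i)] For a discrete Dyson process satisfying (C), we have $t_x(\ep)-t_x(1-\ep)\le3\tau\log(1/\ep)$.
\item[(ii)] For a classical process, we have $t_x(\ep)-t_x(1-\ep)\le10\log(1/\ep)$.
\end{enumerate}
In particular, every sequence of classical processes and starting points with $t_x(1/2)\to\infty$ has a cutoff with bounded window.
\end{theorem}

The next two theorems give the time and the shape of the cutoff.
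We write $\log^+=0\vee\log$.

\begin{theorem}\label{t:2}
For $\theta,\delta>0$ and $\ep\in(0,1)$, there is $C=C(\theta,\delta,\ep)$ such that, for every classical process with $\gamma\ge\delta\sigma$ and $v\ge\delta$ and for every $x$,
\begin{align*}
\log^+\frac{\big||x|-m\big|}{\sqrt v}-C\le t_x(\ep)\le\log^+\frac{|x|\vee m}{\sqrt v}+C .
\end{align*}
\end{theorem}

Let $x^*$ be the position of the rightmost particle of $x$: it is $\ell_1$ in the discrete case and $x_1$ in the Laguerre case.

\begin{theorem}\label{t:3}
Fix $\theta,\delta>0$.
Consider classical processes and starting points $x$ with $N\to\infty$, $v\to\infty$ and
\begin{align*}
\gamma\ge\delta\sigma,\qquad\big||x|-m\big|\ge\delta m,\qquad\delta Nx^*\le|x|\vee m .
\end{align*}
Then, for every $s\in\mathbb{R}$,
\begin{align*}
d_x\Big(\log\frac{\big||x|-m\big|}{\sqrt v}+s\Big)\longrightarrow\operatorname{erf}\Big(\frac{e^{-s}}{2\sqrt2}\Big).
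\end{align*}
\end{theorem}

The bounds of Theorem~\ref{t:2} differ by a constant when $||x|-m|\ge\delta m$.
For the Laguerre process with $\gamma\ge\delta$ and $|x|\le m/2$, the cutoff time is therefore $\frac12\log m+O(1)$.
Worst-case mixing times are given in Corollary~\ref{c:worst}.

Two cases remain incomplete.
When $|x|/m\to1$, we bound the window but do not identify the cutoff time.
For the Hahn rates $b_+(y)=(R-y)(y+\alpha)$ and $b_-(y)=y(R-y+\alpha')$ on $I=[0,R]$, Theorem~\ref{t:1}~(i) applies only when $\alpha+\alpha'>2R$.

\subsection{Organisation of the paper}
Section~\ref{s:2} records properties of the jump rates and of Jack polynomials.
In Section~\ref{s:3} we prove the local Poincar\'e inequality and bound the window of finite chains.
Section~\ref{s:4} factorises the classical transition kernels.
The three theorems are proved in Section~\ref{s:5}, using estimates from Appendix~\ref{s:A}.

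\section{Preliminaries on jump rates and Jack polynomials}\label{s:2}
\subsection{Jump rates}
An \emph{edge} is a pair $(\la,i)$ with $\la,\la+e_i\in E$.
We put $\nabla f(\la,i)=f(\la+e_i)-f(\la)$ and $Q^\pm=\sum_iq_i^\pm$.
Note that $E$ is closed under unions and intersections of diagrams.

\begin{lemma}\label{l:rates}
We have
\begin{align}\label{e:sums}
\sum_iA_i^\pm=N,\qquad\sum_i\ell_iA_i^-=|\la|,\qquad\sum_i\ell_iA_i^+=|\la|+\theta N(N-1).
\end{align}
For an edge $(\la,i)$ and $k\ne i$, we have
\begin{align}\label{e:mono}
A_k^+(\la+e_i)\ge A_k^+(\la),\qquad A_k^-(\la+e_i)\le A_k^-(\la),
\end{align}
and hence the same inequalities for $q_k^\pm$.
If also $\la-e_k\in E$, then
\begin{align}\label{e:square}
q_i^+(\la)\,q_k^-(\la+e_i)=q_k^-(\la)\,q_i^+(\la-e_k).
\end{align}
\end{lemma}
\begin{proof}
For \eqref{e:sums}, expand the partial fraction decomposition
\begin{align*}
\prod_j\Big(1\pm\frac{\theta}{z-\ell_j}\Big)=1\pm\theta\sum_i\frac{A_i^\pm}{z-\ell_i}
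\end{align*}
to order $z^{-2}$ at infinity.
All factors in \eqref{e:rates} are non-negative.
Adding $e_i$ lowers $\ell_k-\ell_i$ without changing its sign, which gives \eqref{e:mono}.
With $y=\ell_i-\ell_k$, the factors involving both $i$ and $k$ have product $\frac{y+\theta}{y}\cdot\frac{y+1+\theta}{y+1}$ on each side of \eqref{e:square}, and the other factors agree.
\end{proof}

\begin{lemma}\label{l:slope}
Under (C), we have on every edge
\begin{align}\label{e:slope}
\nabla Q^+\le c_+,\qquad\nabla Q^-\ge c_- .
\end{align}
\end{lemma}
\begin{proof}
Fix an edge $(\la,i)$ and put $\mu=\la+e_i$.
The function $Q^\pm$ depends linearly on $b_\pm$.
By \eqref{e:sums}, an affine function contributes its slope to $\nabla Q^\pm$.

Write $b_+$ as its tangent at $\ell_i$ minus a function $\phi\ge0$ with $\phi(\ell_i)=0$.
Then, by \eqref{e:mono},
\begin{align*}
\nabla Q^+(\la,i)=b_+'(\ell_i)-\phi(\ell_i+1)A_i^+(\mu)-\sum_{k\ne i}\phi(\ell_k)\big(A_k^+(\mu)-A_k^+(\la)\big)\le c_+ .
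\end{align*}
Likewise, write $b_-$ as its tangent at $\ell_i+1$ minus $\psi\ge0$.
Then
\begin{align*}
\nabla Q^-(\la,i)=b_-'(\ell_i+1)+\psi(\ell_i)A_i^-(\la)+\sum_{k\ne i}\psi(\ell_k)\big(A_k^-(\la)-A_k^-(\mu)\big)\ge c_- .
\end{align*}
\end{proof}

Under (C), the process does not explode, since $Q^+(\la)\le Q^+(\emptyset)+c_+|\la|$.
If $I=[0,\infty)$, then $0\le c_+<c_-$, so $w$ decays geometrically and \eqref{e:pi} can be normalised.

\subsection{Jack polynomials}
For a box $\square=(i,j)$, put $c(\square)=j-1-\theta(i-1)$.
Define
\begin{align*}
H(\ka)=\prod_{\square\in\ka}(\mathrm{arm}(\square)+\theta\,\mathrm{leg}(\square)+1),\qquad
H'(\ka)=\prod_{\square\in\ka}(\mathrm{arm}(\square)+\theta\,\mathrm{leg}(\square)+\theta).
\end{align*}
Let $\Psi_\ka$ be the monic Jack polynomial with parameter $\theta$ divided by $H(\ka)$.
By \cite[VI.10]{Mac95}, it has non-negative coefficients and
\begin{align}\label{e:jack}
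\sum_{|\ka|=n}\Psi_\ka(x)=\frac{|x|^n}{n!},\qquad
\Psi_\ka(1^N)=\frac{\prod_{\square\in\ka}(\theta N+c(\square))}{H(\ka)H'(\ka)} .
\end{align}
The second formula gives, as recorded in \cite[Section 3.4]{KaS26},
\begin{align}\label{e:ratio}
\Psi_{\la+e_i}(1^N)\,(\ell_i+1)A_i^-(\la+e_i)=\Psi_\la(1^N)\,A_i^+(\la).
\end{align}

Define $\DD f(\la)=\sum_i\ell_iA_i^-(\la)f(\la-e_i)$, and let $B(\la,\ka)$ be the entries of the matrix $e^{\DD}$.
They vanish unless $\ka\subseteq\la$.
These are the Jack binomial coefficients, and \cite{OkO97} gives
\begin{align}\label{e:tab}
B(\la,\ka)=\frac{1}{H(\ka)}\sum_T\psi_T\prod_{\square\in\ka}\big(\la_{T(\square)}-c(\square)\big),\quad
\Psi_\ka(x)=\frac{1}{H(\ka)}\sum_T\psi_T\prod_{\square\in\ka}x_{T(\square)} .
\end{align}
Here $T$ runs over the reverse tableaux of shape $\ka$ with entries at most $N$, and $\psi_T\ge0$.
For a state $x$ of the Laguerre process, we set $B(x,\ka)=\Psi_\ka(x)$.
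In both cases, \eqref{e:sums} and \eqref{e:jack} imply
\begin{align}\label{e:Bsum}
\sum_{|\ka|=n}B(x,\ka)\le\frac{|x|^n}{n!} .
\end{align}

\section{Local Poincar\'e inequalities}\label{s:3}
In this section $E=\{\la_1\le M\}$ is finite.
We assume only that the rates have the form \eqref{e:rates} with $b_\pm\ge0$, that jumps out of $E$ have rate zero, and that \eqref{e:slope} holds with $c_+<c_-$.
We keep the notation \eqref{e:tau}.

\subsection{A semigroup on edges}
For a function $h$ on edges, and with $\mu=\la+e_i$, define
\begin{align*}
\G h(\la,i)={}&q_i^+(\mu)h(\mu,i)+\sum_{k\ne i}\Big\{q_k^+(\la)h(\la+e_k,i)+\big(q_k^+(\mu)-q_k^+(\la)\big)h(\mu,k)\Big\}\\
&+q_i^-(\la)h(\la-e_i,i)\\
&+\sum_{k\ne i}\Big\{q_k^-(\mu)h(\la-e_k,i)+\big(q_k^-(\la)-q_k^-(\mu)\big)h(\la-e_k,k)\Big\}\\
&-\big(Q^+(\la)+Q^-(\mu)\big)h(\la,i).
\end{align*}
By \eqref{e:mono}, the off-diagonal entries of $\G$ are non-negative, and every pair with a non-zero coefficient is an edge.
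We also define
\begin{align*}
\J_+h(\la)=\sum_iq_i^+(\la)h(\la,i),\qquad\J_-h(\la)=\sum_iq_i^-(\la)h(\la-e_i,i).
\end{align*}

\begin{lemma}\label{l:int}
We have $\nabla L=\G\nabla$ and $\G1=\nabla Q^+-\nabla Q^-$.
Moreover, for either sign,
\begin{align}\label{e:flux}
\J_\pm\G h-L\J_\pm h=\J_-(h\nabla Q^+)-\J_+(h\nabla Q^-).
\end{align}
\end{lemma}
\begin{proof}
The formula for $\G1$ is immediate.
If $h=\nabla f$, then $Lf=\J_+h-\J_-h$, and for $k\neq i$
\begin{align*}
h(\mu,k)-h(\la,k)&=h(\la+e_k,i)-h(\la,i),\\
h(\la-e_k,k)-h(\mu-e_k,k)&=h(\la-e_k,i)-h(\la,i).
\end{align*}
Insert these into $Lf(\mu)-Lf(\la)$, with coefficients $q_k^+(\la)$ and $q_k^-(\mu)$ respectively.
The result is $\G h(\la,i)$.

To prove \eqref{e:flux} for $\J_+$, we list the coefficients in $\J_+\G h(\la)$.
\begin{enumerate}
\item For $j\ne k$, the coefficient of $h(\la+e_k,j)$ is
\begin{align*}
q_j^+(\la)q_k^+(\la)+q_k^+(\la)\big(q_j^+(\la+e_k)-q_j^+(\la)\big)=q_k^+(\la)q_j^+(\la+e_k).
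\end{align*}
The right-hand side is also the coefficient when $j=k$.
\item For $j\ne k$, the coefficient of $h(\la-e_k,j)$ is $q_j^+(\la)q_k^-(\la+e_j)$.
By \eqref{e:square}, it equals $q_k^-(\la)q_j^+(\la-e_k)$.
\item By \eqref{e:square} again, the coefficient of $h(\la-e_k,k)$ is
\begin{align*}
q_k^-(\la)Q^+(\la)-\sum_{i\ne k}q_i^+(\la)q_k^-(\la+e_i)
=q_k^-(\la)\big(q_k^+(\la-e_k)+\nabla Q^+(\la-e_k,k)\big).
\end{align*}
\item The coefficient of $h(\la,k)$ is $-q_k^+(\la)\big(Q^+(\la)+Q^-(\la)+\nabla Q^-(\la,k)\big)$.
\end{enumerate}
Without the terms $\nabla Q^\pm$, these are the coefficients in $L\J_+h(\la)$.
This proves \eqref{e:flux} for $\J_+$.

Reversing the order on $E$ exchanges the signs $+$ and $-$ and replaces $\nabla$ by $-\nabla$.
It preserves $\G$, the relations \eqref{e:mono} and \eqref{e:square}, and the right-hand side of \eqref{e:flux}.
The same computation therefore gives \eqref{e:flux} for $\J_-$.
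\end{proof}

\subsection{Gradient and variance estimates}
From now on we write
\begin{align*}
\Gamma f=L(f^2)-2fLf=(\J_++\J_-)(\nabla f)^2 .
\end{align*}

\begin{proposition}\label{p:poin}
For all $f$ and $t\ge0$, we have $\Gamma P_tf\le\rho e^{-at}P_t\Gamma f$.
Furthermore, let $\nu$ be a probability measure with
\begin{align}\label{e:init}
\Var_\nu f\le a^{-1}\nu(\Gamma f)\quad\text{for all }f,
\end{align}
for example a point mass.
Then $\Var_{\nu P_t}f\le\tau\,\nu P_t(\Gamma f)$ for all $f$ and $t\ge0$.
\end{proposition}
\begin{proof}
Put $h=(\nabla f)^2$.
The matrix $e^{t\G}$ is non-negative, and its row sums are at most $e^{-at}$.
By the Cauchy--Schwarz inequality,
\begin{align}\label{e:CS}
(\nabla P_tf)^2=(e^{t\G}\nabla f)^2\le e^{-at}e^{t\G}h .
\end{align}
For $0\le s\le t$, let $Y_\pm(s)=P_{t-s}\J_\pm e^{s\G}h\ge0$ and $Y=Y_++Y_-$.
From \eqref{e:flux} and \eqref{e:slope},
\begin{align*}
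Y_+'=Y_-'\le c_+Y_--c_-Y_+ .
\end{align*}
Thus $Y_--Y_+$ is constant in $s$, and its modulus is at most $Y(0)$.
It follows that
\begin{align*}
Y'\le-aY+(c_++c_-)(Y_--Y_+)\le-aY+a\rho Y(0).
\end{align*}
Since $\rho\ge1$, we get $Y(t)\le\rho Y(0)=\rho P_t\Gamma f$.
Together with \eqref{e:CS}, this is the first claim.

The second claim follows by inserting the first claim and \eqref{e:init} into
\begin{align*}
\Var_{\nu P_t}f=\int_0^t\nu P_{t-s}(\Gamma P_sf)\,ds+\Var_\nu(P_tf).
\end{align*}
The resulting constant is $\tau(1-e^{-at})+\tau e^{-at}=\tau$.
\end{proof}

\subsection{From variances to windows}
The next lemma is a form of the principle of \cite{Sal25,PeS26}.
We prove the version that we need.
Write $d_\nu(t)=\|\nu P_t-\pi\|_{\mathrm{TV}}$.

\begin{lemma}\label{l:win}
Assume that the chain is irreducible and that $\nu$ satisfies \eqref{e:init}.
Then
\begin{align}\label{e:win}
\big(1-d_\nu(t)\big)\,d_\nu(t+s)^2\le e^{-s/\tau}\qquad\text{for all }s,t\ge0 .
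\end{align}
\end{lemma}
\begin{proof}
Put $\nu_t=\nu P_t$, $f=\nu_t/\pi$, $g=1/(1+f)$ and
\begin{align*}
Z(t)=2\nu_t(g)=2\pi(1-g)>0 .
\end{align*}
Then $1-Z=\frac12\pi\big((f-1)^2/(f+1)\big)$.
Hence $d_\nu^2\le1-Z\le d_\nu$, where the first bound is the Cauchy--Schwarz inequality.

By reversibility, $\partial_tf=Lf$.
Using $1+f=1/g$, we find
\begin{align*}
Z'=2\pi(g^2Lf)
&=\sum_{\la\ne\mu}\pi(\la)L(\la,\mu)\big(g(\la)-g(\mu)\big)^2\Big(\frac1{g(\la)}+\frac1{g(\mu)}\Big)\\
&=2(\pi+\nu_t)(\Gamma g).
\end{align*}
The variance bound of Proposition~\ref{p:poin} holds for $\nu_t$, and also for its limit $\pi$.
Since $\nu_t(g^2)+\pi((1-g)^2)=\pi(fg)=Z/2$, we obtain
\begin{align*}
\tau Z'\ge2\Var_{\nu_t}g+2\Var_\pi(1-g)=Z(1-Z).
\end{align*}
Therefore $e^{t/\tau}(1/Z(t)-1)$ is non-increasing.
This gives $d_\nu(t+s)^2\le e^{-s/\tau}/Z(t)$, and $Z(t)\ge1-d_\nu(t)$ finishes the proof.
\end{proof}

\section{Factorisation of the classical transition kernels}\label{s:4}
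\subsection{Thinning kernels}
Consider a classical process.
Let $r\in(0,1]$ in the discrete case and $r>0$ in the Laguerre case.
Define
\begin{align}\label{e:K}
K_r(x,\ka)=\omega\,r^{|\ka|}B(x,\ka),\qquad
\omega=\begin{cases}(1-r)^{|x|-|\ka|}&\text{(discrete)},\\ e^{-r|x|}&\text{(Laguerre)}.\end{cases}
\end{align}
Let $P^{(r)}_t$ be the semigroup of the discrete process \eqref{e:aff} with parameters $(r\gamma,r\sigma)$.
On its state space, put
\begin{align}\label{e:W}
W(\ka)=\Psi_\ka(1^N)\prod_{\square\in\ka}\Big(\frac mN+\sigma c(\square)\Big),\qquad
\pi_r(\ka)=\frac{W(\ka)\,r^{|\ka|}}{(1+\sigma r)^{m/\sigma+|\ka|}} .
\end{align}
Expressions containing $m/\sigma$ are defined by continuity at $\sigma=0$.
Finally, set
\begin{align*}
K_r^*(\ka,dy)=\frac{K_r(y,\ka)}{\pi_r(\ka)}\,\pi(dy),\qquad e^{-t(r)}=\frac vm\cdot\frac{r}{1+\sigma r} .
\end{align*}

For the Laguerre process, the next proposition follows from the gateways of Kawamoto and Shibukawa \cite{KaS26}, which extend those of Assiotis \cite{Ass19} for $\theta=1$.
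In the discrete case we use Kerov's $\mathfrak{sl}_2$ operators; see \cite{Oko01,Pet13}, and \cite{Ful09} for their use in mixing problems.

\begin{proposition}\label{p:fac}
The kernels $K_r$ and $K_r^*$ are Markov, $\pi_r$ is the invariant distribution of $P_t^{(r)}$, and
\begin{align*}
\pi K_r=\pi_r,\qquad\pi_rK_r^*=\pi,\qquad P_tK_r=K_rP_t^{(r)},\qquad K_rK_r^*=P_{t(r)} .
\end{align*}
\end{proposition}
\begin{proof}
Consider first the Laguerre process.
The intertwining is \cite[Theorem 1.1]{KaS26}, with $\alpha=\gamma/\theta$ and with $r$ as the parameter $\sigma$ of that paper.
The assertions on the kernels and the measures are in \cite[Section 5]{KaS26}.
The two polynomial transforms in \cite[Section 5.2]{KaS26} show that $K_rK_r^*$ multiplies the multivariate Laguerre polynomial of index $\ka$ by $(r/(1+r))^{|\ka|}$, as does $P_{t(r)}$.
These polynomials span the symmetric polynomials, and both kernels have exponential moments \cite[Sections 5.2, 5.3]{KaS26}.
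Hence $K_rK_r^*=P_{t(r)}$.
This is a form of the Hille--Hardy formula \cite[Proposition 4.12]{BaF97}.

In the discrete case, let $\UU f(\la)=\sum_iq_i^+(\la)f(\la+e_i)$ and $\NN f(\la)=|\la|f(\la)$.
By \eqref{e:sums}, we have $\UU1=m+\sigma|\la|$ and $\DD1=|\la|$.
Thus
\begin{gather*}
L=\UU+(1+\sigma)\DD-m-(1+2\sigma)\NN,\\
[\NN,\DD]=\DD,\qquad[\NN,\UU]=-\UU,\qquad[\UU,\DD]=m+2\sigma\NN .
\end{gather*}
Indeed, $[\UU,\DD]$ is diagonal by \eqref{e:square}, so it is determined by its action on $1$.
In the computations below, every entry of a matrix product is a finite sum.
The commutation relations give
\begin{gather}\label{e:death}
K_r=e^{(1-r)\DD}r^{\NN}=e^{(\DD-\NN)\log(1/r)},\\
\label{e:conj}
e^{-(1-r)\DD}Le^{(1-r)\DD}=\UU+r(1+\sigma r)\DD-mr-(1+2\sigma r)\NN .
\end{gather}
By \eqref{e:death}, $K_r$ is a transition kernel of the pure death chain with generator $\DD-\NN$.
Conjugating \eqref{e:conj} by $r^{\NN}$ shows that $LK_r=K_rL^{(r)}$, where $L^{(r)}$ generates $P_t^{(r)}$.

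By \eqref{e:ratio}, we have $W(\mu)\DD(\mu,\la)=W(\la)\UU(\la,\mu)$.
Hence $\pi_r$ is reversible for $L^{(r)}$, and $e^{u\UU}(\emptyset,\ka)=u^{|\ka|}W(\ka)$.
For $u\ge0$ with $\sigma u<1$, the binomial series gives
\begin{align}\label{e:rows}
\sum_\mu e^{u\UU}(\ka,\mu)=(1-\sigma u)^{-m/\sigma-|\ka|} .
\end{align}
Taking $\ka=\emptyset$ shows that $\pi_r$ has mass one, so that $\pi=\pi_1$.
We then compute
\begin{align*}
K_r^*=\Big(\frac{1+\sigma r}{1+\sigma}\Big)^{m/\sigma+\NN}\exp\Big(\frac{1-r}{1+\sigma}\UU\Big).
\end{align*}
This kernel is Markov by \eqref{e:rows}, which means that $\pi K_r=\pi_r$.
The identity $\pi_rK_r^*=\pi$ holds by definition.

Next,
\begin{align*}
K_rK_r^*=\Big(\frac{1+\sigma r}{1+\sigma}\Big)^{m/\sigma}e^{(1-r)\DD}\big(r(1+\sigma r)\big)^{\NN}e^{(1-r)\UU}(1+\sigma)^{-\NN}.
\end{align*}
We differentiate in $r$, using $y^{\NN}\UU=y^{-1}\UU y^{\NN}$ and \eqref{e:conj}.
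This yields
\begin{align*}
-r(1+\sigma r)\,\partial_r(K_rK_r^*)=LK_rK_r^*,
\end{align*}
and the left-hand side is the derivative with respect to $t=t(r)$.

Thus both $F(t)=K_rP_t^{(r)}$, with $r$ fixed, and $F(t(r))=K_rK_r^*$ are Markov kernels solving $F'=LF$.
Since $P_t$ is the minimal non-negative solution of the backward equation, we have $F(t)\ge P_tF(0)$.
Both sides have mass one, so they are equal.
\end{proof}

\subsection{The $L^2$ norm of the density}
\begin{lemma}\label{l:L2}
For $t>0$, the law $P_t(x,\cdot)$ has a density $f_t$ with respect to $\pi$.
With $z=e^{-2t}m/v$, $r=z/(1-\sigma z)$ and $\omega$ as in \eqref{e:K}, we have
\begin{align}\label{e:L2}
\pi(f_t^2)\le(1-\sigma z)^{-m/\sigma}\sum_\ka\omega^2\Big(\frac{r^2}{z}\Big)^{|\ka|}\frac{B(x,\ka)^2}{W(\ka)} .
\end{align}
If $e^{-2t}\le1/2$, then $r\le2z$ and $(1-\sigma z)^{-m/\sigma}\le e^{2mz}$.
\end{lemma}
\begin{proof}
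By Proposition~\ref{p:fac}, the symmetric function
\begin{align*}
p_{t(r)}(x,y)=\sum_\ka K_r(x,\ka)K_r(y,\ka)/\pi_r(\ka)
\end{align*}
is a transition density.
The right-hand side of \eqref{e:L2} is $p_{2t}(x,x)$.
For $\pi$-almost every $x'$, we have
\begin{align*}
\int p_t(x,y)p_t(y,x')\,\pi(dy)=p_{2t}(x,x').
\end{align*}
In the discrete case, take $x'=x$.
In the Laguerre case, $\Psi_\ka(y)/W(\ka)\le(y_1/\gamma)^{|\ka|}$.
By \eqref{e:Bsum}, the series for $p_t$ then converges locally uniformly, so $p_t$ is continuous.
As $\pi$ has full support, we may let $x'\to x$ and apply Fatou's lemma.

The last assertion holds because $\sigma z\le e^{-2t}\le1/2$.
\end{proof}

\section{Cutoff}\label{s:5}
\subsection{Proof of Theorem~\ref{t:1}}
(i) If $E$ is finite, Lemmas~\ref{l:slope} and \ref{l:win} give \eqref{e:win} for $\nu=\delta_x$.

If $E$ is infinite, restrict the chain to $\{\la_1\le M\}$ by setting $b_+(M+\theta(N-1))=0$.
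This subtracts $q_1^+(\la)\mathbf 1_{\{\la_1=M\}}$ from $Q^+$.
By \eqref{e:mono}, the subtracted function is non-decreasing along edges, so \eqref{e:slope} still holds.
Hence the restricted chain satisfies \eqref{e:win}.
As $M\to\infty$, its law at any fixed time converges in total variation to that of the original chain, because there is no explosion.
Its invariant law $\pi(\,\cdot\mid\la_1\le M)$ converges to $\pi$.
Thus \eqref{e:win} holds for the original chain.

Taking $t>t_x(1-\ep)$ and $s=3\tau\log(1/\ep)$ in \eqref{e:win} gives $d_x(t+s)\le\ep$, which proves (i).

(ii) For \eqref{e:aff}, we have $c_+=\sigma$, $c_-=1+\sigma$ and $a=1$.
If $\sigma\le1$, then $\tau\le3$ and (i) applies.

It remains to treat the Meixner process with $\sigma>1$ and the Laguerre process.
Take $r=1/\sigma$, so that $t(r)\le\log2$.
The semigroup $P_t^{(r)}$ has second parameter $1$, and thus $a=1$ and $\tau=3$.
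Put $\nu=K_r(x,\cdot)$ and $\tilde d(t)=\|\nu P_t^{(r)}-\pi_r\|_{\mathrm{TV}}$.
By Proposition~\ref{p:fac},
\begin{align*}
\nu P_t^{(r)}=P_t(x,\cdot)K_r,\qquad P_{t+t(r)}(x,\cdot)=\nu P_t^{(r)}K_r^* .
\end{align*}
Markov kernels contract total variation, so
\begin{align}\label{e:sand}
d_x(t+\log2)\le\tilde d(t)\le d_x(t).
\end{align}

We claim that $\tilde d$ satisfies \eqref{e:win} with $\tau=3$.
In the Meixner case, \eqref{e:death} shows that $\nu$ is the law at a fixed time of the pure death chain started from a point.
That chain has $b_+=0$, $b_-(y)=y$ and $\tau=1$, and its rates are at most those of $P_t^{(r)}$.
By Proposition~\ref{p:poin}, $\nu$ therefore satisfies \eqref{e:init} for every restriction of $P_t^{(r)}$ with $M$ large.
The claim follows as in (i).

In the Laguerre case, put $\la^{(n)}=(\lfloor nx_1\rfloor,\dots,\lfloor nx_N\rfloor)$ and use the discrete kernel $K_{1/n}$.
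By \eqref{e:tab},
\begin{align*}
K_{1/n}(\la^{(n)},\ka)\longrightarrow e^{-|x|}\Psi_\ka(x)=\nu(\ka).
\end{align*}
By Scheff\'e's lemma, the convergence holds in total variation.
Each $K_{1/n}(\la^{(n)},\cdot)$ satisfies \eqref{e:win} by the preceding paragraph, and hence so does $\nu$.

The claim and \eqref{e:sand} bound the window by $9\log(1/\ep)+\log2\le10\log(1/\ep)$.
\qed

\subsection{Proof of Theorem~\ref{t:2}}
For the upper bound, let $e^{-2t}\le1/2$ and put $h=e^{-t}(|x|\vee m)/\sqrt v$.
With $z$ as in Lemma~\ref{l:L2}, both $mz$ and $|x|^2z/m$ are at most $h^2$.
By \eqref{e:Bsum} and Lemma~\ref{l:W},
\begin{align*}
\sum_{|\ka|=n}\frac{B(x,\ka)^2}{W(\ka)}\le\Big(\frac{C_1|x|^2}{m}\Big)^n .
\end{align*}
When $4C_1h^2<1$, Lemma~\ref{l:L2} therefore gives
\begin{align*}
4d_x(t)^2\le\pi(f_t^2)-1\le\frac{e^{2h^2}}{1-4C_1h^2}-1 .
\end{align*}
This is at most $4\ep^2$ once $h$ is smaller than a constant depending on $\theta,\delta,\ep$.

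For the lower bound we use the first eigenfunction, as in Wilson's method \cite{Wil04}.
The mass $S_t=|X_t|$ is itself Markov.
In the discrete case, it has birth rate $m+\sigma S$ and death rate $(1+\sigma)S$.
In the Laguerre case, it solves $dS=\sqrt{2S}\,dB+(m-S)dt$.
Put $\zeta=1+2\sigma$ in the first case and $\zeta=2$ in the second.
Then $\mathcal M_t=e^t(S_t-m)$ is a square integrable martingale with
\begin{align}\label{e:QV}
d\langle\mathcal M\rangle_t=e^{2t}\big(2v+\zeta(S_t-m)\big)dt .
\end{align}
Writing $\Delta=||x|-m|$, we obtain
\begin{align}\label{e:mom}
|\E_xS_t-m|=\Delta e^{-t},\qquad\Var_xS_t\le v+|\zeta|\Delta e^{-t}.
\end{align}
If $\sigma>0$, then $v\ge\sigma m\ge\delta\sigma^2$.
Together with $v\ge\delta$, this gives $|\zeta|\le3\sqrt{v/\delta}$ in all cases.

Suppose that $\Delta e^{-t}=k\sqrt v$.
Apply Chebyshev's inequality to the mass under $P_t(x,\cdot)$ and under $\pi$, at the midpoint of the two means.
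We get
\begin{align*}
d_x(t)\ge1-\frac8{k^2}-\frac{12}{k\sqrt\delta}.
\end{align*}
This exceeds $\ep$ for a large $k=k(\delta,\ep)$, which proves the lower bound.
\qed

\subsection{Proof of Theorem~\ref{t:3}}
Put $\Delta=||x|-m|$, $t=\log(\Delta/\sqrt v)+s$ and $h=e^{-s}$.
Note that $|x|\vee m\le(1+1/\delta)\Delta$.
Passing to a subsequence, we may assume that
\begin{align*}
m/\Delta\to y_1,\qquad|x|/\Delta\to y_2,\qquad|y_1-y_2|=1 .
\end{align*}
Put $\eta=(y_2-y_1)h$.
We first check that
\begin{align}\label{e:lims}
m^2/v\to\infty,\qquad\zeta/\sqrt v\to0,\qquad\sigma N/m\to0 .
\end{align}
For $\sigma\ge0$, we have $m\ge\sigma\theta N(N-1)$ and $v\ge\sigma m$, which give the last two limits.
For $\sigma<0$, we have $|\zeta|\le1$ and $|\sigma|N/m=1/M$, and the hypothesis on $x^*$ forces $M\ge\delta\theta(N-1)$.
Finally, $m^2/v\ge v/4$ if $\sigma\le1$, and $m^2/v\ge\theta N(N-1)/2$ if $\sigma>1$.
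In particular, $t\to\infty$, $m\to\infty$ and $\Delta\to\infty$.

We next find the limit laws of $\xi(y)=(|y|-m)/\sqrt v$.
Consider the martingale $v^{-1/2}e^{-t}(\mathcal M_u-\mathcal M_0)$ for $0\le u\le t$.
Its jumps are at most $v^{-1/2}$.
By \eqref{e:QV}, its bracket at time $t$ is
\begin{align*}
1-e^{-2t}+\frac{\zeta}{v}\int_0^te^{-2(t-u)}(S_u-m)\,du .
\end{align*}
By \eqref{e:mom}, we have $\E|S_u-m|=O(\sqrt v\,e^{t-u})$, so the bracket tends to $1$ in $L^1$.
The same holds for the stationary process.
By the martingale central limit theorem \cite[Chapter VIII]{JaS03}, the law of $\xi$ tends to $\mathcal N(\eta,1)$ under $P_t(x,\cdot)$ and to $\mathcal N(0,1)$ under $\pi$.

We now pass to the limit in \eqref{e:L2}.
Here $z=h^2m/\Delta^2\to0$ and $\sigma z\le e^{-2t}$.
Hence $\sigma z\to0$, $r/z\to1$ and, for each fixed $\ka$,
\begin{align*}
(1-\sigma z)^{-m/\sigma}\to e^{h^2y_1^2},\qquad\omega^2\to e^{-2h^2y_1y_2}.
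\end{align*}
Put $n=|\ka|$ and $\mathfrak p(\ka)=\theta^n/(H(\ka)H'(\ka))$.
By \eqref{e:jack}, we have $\Psi_\ka(1^N)/N^n\to\mathfrak p(\ka)$ and $\sum_{|\ka|=n}\mathfrak p(\ka)=1/n!$.
By \eqref{e:W} and \eqref{e:lims}, we have $W(\ka)/m^n\to\mathfrak p(\ka)$.
Lemma~\ref{l:B} gives $B(x,\ka)/\Delta^n\to y_2^n\mathfrak p(\ka)$.
Therefore
\begin{align*}
\Big(\frac{r^2}{z}\Big)^n\frac{B(x,\ka)^2}{W(\ka)}\longrightarrow(hy_2)^{2n}\mathfrak p(\ka).
\end{align*}
By \eqref{e:Bsum} and Lemmas~\ref{l:W} and \ref{l:B}, the sum of the left-hand side over $|\ka|=n$ is at most
\begin{align*}
\frac1{n!}\Big(\frac{4h^2C_1|x|Nx^*}{\Delta^2}\Big)^n .
\end{align*}
The quantity in parentheses is bounded.
Dominated convergence thus gives
\begin{align}\label{e:sharp}
\limsup\pi(f_t^2)\le e^{h^2(y_1-y_2)^2}=e^{h^2}.
\end{align}

Let $G$ be a standard Gaussian variable, and put $\phi(u)=e^{\eta u-\eta^2/2}$ and $F=\phi\wedge k$ for a constant $k$.
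Then $\E\phi(G)^2=e^{h^2}$.
Expanding the square and using \eqref{e:sharp} and the two limit laws of $\xi$, we get
\begin{align*}
\limsup\pi\big((f_t-F(\xi))^2\big)\le\E\big[(\phi(G)-F(G))^2\big].
\end{align*}
Also $\pi(|F(\xi)-1|)\to\E|F(G)-1|$.
Letting $k\to\infty$, we conclude that
\begin{align*}
d_x(t)=\tfrac12\pi(|f_t-1|)\longrightarrow\tfrac12\E|\phi(G)-1|=\operatorname{erf}\big(h/(2\sqrt2)\big).
\end{align*}
\qed

\subsection{Application to worst-case mixing times}
\begin{corollary}\label{c:worst}
Under the assumptions of Theorem~\ref{t:2}, let $R$ be the mass of some state.
Then
\begin{align*}
\sup_{|x|\le R}t_x(\ep)=\log^+\frac{R\vee m}{\sqrt v}+O(1),
\end{align*}
where the error depends only on $\theta,\delta,\ep$.
In particular, for the Krawtchouk process with $p=|\sigma|$,
\begin{align*}
\max_{x\in E}t_x(\ep)=\frac12\log\frac{NM}{p(1-p)}+O(1).
\end{align*}
\end{corollary}
\begin{proof}
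The upper bound is immediate from Theorem~\ref{t:2}.
For the lower bound, use states of mass $0$ and $R$, and note that $m\vee|R-m|\ge(R\vee m)/2$.
In the Krawtchouk case, take $R=NM$, and use $m=pNM$ and $v=p(1-p)NM$.
\end{proof}

\appendix
\section{Estimates for weights and binomial coefficients}\label{s:A}
\begin{lemma}\label{l:W}
There is $C_1=C_1(\theta,\delta)$ such that, if $\gamma\ge\delta\sigma$, then every $\ka$ in the state space of $P_t^{(r)}$ satisfies, with $n=|\ka|$,
\begin{align*}
W(\ka)\ge\Psi_\ka(1^N)\Big(\frac{m}{C_1N}\Big)^n,\qquad W(\ka)\ge\frac1{(n!)^2}\Big(\frac m{C_1}\Big)^n .
\end{align*}
\end{lemma}
\begin{proof}
For integers $k\le l$, the geometric mean of $l,l-1,\dots,l-k+1$ is at least $(l!)^{1/l}$.
Hence
\begin{align}\label{e:fall}
l(l-1)\cdots(l-k+1)\ge(l/e)^k .
\end{align}

Let $\sigma\ge0$ and put $c_0=\min\{1,\delta/\theta\}$, so that $\gamma\ge c_0\sigma\theta$.
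For $\square=(i,j)$,
\begin{align*}
\frac mN+\sigma c(\square)\ge\gamma+\sigma\theta(N-i)\ge c_0\,\frac{N-i+1}{N}\cdot\frac mN .
\end{align*}
The second inequality holds because it is affine in $i$ and true for $i=1$ and $i=N$.
Applying \eqref{e:fall} to each column gives the first bound.
If $\sigma<0$, then $m/N=|\sigma|M$ and $m/N+\sigma c(\square)\ge|\sigma|(M-j+1)$.
We then apply \eqref{e:fall} to each row.

In the same way, $\prod_\square(\theta N+c(\square))\ge(\theta N/e)^n$.
By the hook length formula, $H(\ka)$ and $H'(\ka)$ are at most $(1\vee\theta)^nn!$.
The second bound now follows from the first and \eqref{e:jack}, after increasing $C_1$.
\end{proof}

\begin{lemma}\label{l:B}
For every state $x$ and $|\ka|=n$, we have $B(x,\ka)\le\Psi_\ka(1^N)(x^*)^n$.
If $\theta$ and $\ka$ are fixed, $N,\Delta\to\infty$, $|x|=O(\Delta)$ and $x^*=o(\Delta)$, then
\begin{align*}
B(x,\ka)=\mathfrak p(\ka)|x|^n+o(\Delta^n).
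\end{align*}
\end{lemma}
\begin{proof}
The first claim follows from \eqref{e:tab}.
In the discrete case we may assume that $\ka\subseteq x$, and then each factor has modulus at most $x_1+\theta(N-1)=x^*$.

For the second claim, write $\Psi_\ka$ as a polynomial in the power sums $p_k$, with coefficients independent of $N$.
Setting every $p_k$ equal to $N$ and using \eqref{e:jack} shows that the coefficient of $p_1^n$ is $\mathfrak p(\ka)$.
In the Laguerre case, the claim follows from $p_k(x)\le|x|(x^*)^{k-1}$.

In the discrete case we use \cite[Section 7]{KOO98}.
The function $B(\cdot,\ka)$ is the same polynomial in
\begin{align*}
p_k^*(x)=\sum_i\big((x_i-\theta i)^k-(-\theta i)^k\big),
\end{align*}
up to terms of weighted degree less than $n$, which are also independent of $N$.
Since $p_1^*(x)=|x|$ and $|p_k^*(x)|\le k|x|(x^*+\theta)^{k-1}$, the claim follows.
\end{proof}

\end{document}
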